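\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shV}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mon}{{\operatorname{mon}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
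\newcommand{\vol}{\operatorname{vol}}
\newcommand{\quadand}{\quad\text{and}\quad}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Canonical Models for Diagonal Quotients]
{Canonical Models for Diagonal Quotients of Products of Artin--Schreier Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quotient of a product of $r$ Artin--Schreier curves by the diagonal action of $\FF_q$,
for arbitrary $r$ and arbitrary degrees prime to $q$. We determine all pluricanonical forms and the Kodaira dimension.
If the degrees coincide, or $q=2$, or $r=2$, the canonical model is the normalization of a closure in an explicit toric variety.
An example with $q=r=3$ shows that this description does not hold in general.
For the curves of Ito and Schr\"oer we find the singularities of the canonical model in every dimension.
The case $r=2$ is their surface of degree $q$ in $\PP^3$.
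\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Dividing a product of curves by a finite group is an old way to produce interesting varieties.
Even over the complex numbers it can be hard to find the canonical model of the quotient,
because the singularities impose conditions on pluricanonical forms.
For wild actions in characteristic $p>0$, Ito and Schr\"oer \cite{IS1} solved this problem in one remarkable case.
They divided the product of two curves $x^q-x=f(y)$ with $\deg(f)=q-1$ by the additive group $G=\FF_q$.
According to their main theorem, the result is birational to a surface of degree $q$ in $\PP^3$ with
$q-1$ rational double points of type $A_{q-1}$. For $q\geq 5$ this surface is the canonical model.

Our aim is to allow any number of factors, and any degrees prime to $p$.
Over an algebraically closed field $k$ of characteristic $p$, with $q$ a power of $p$, we consider the smooth projective curves
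$$
C_j:\quad x_j^q-x_j=f_j(y_j),\qquad 1\leq j\leq r,
$$
where $f_j$ is a monic polynomial whose degree $m_j$ is prime to $p$. For $q=p$, these account for all connected
\'etale $G$-coverings of the affine line. We form the diagonal quotient
$$
V=(C_1\times\ldots\times C_r)/G,\qquad r\geq 2.
$$
It has one wild quotient singularity. The invariant functions $y_j$ and $z_{jl}=x_j-x_l$ generate
the coordinate ring $B$ of a smooth affine open subset $U\subset V$, on which $\omega=dy_1\wedge\ldots\wedge dy_r$ has no zeros.

Earlier work on such wild quotients deals mostly with surfaces. Lorenzini \cite{Lorenzini} studied the singularities
for groups of order $p$ when one factor is ordinary, and Mitsui \cite{Mitsui} gave a method of resolution whenever
$p^2$ does not divide the group order. Ito and Schr\"oer \cite{IS2} computed Chern numbers for diagonal quotients of Hermitian curves.
In dimension three, Totaro \cite{Totaro} obtained terminal singularities from a diagonal involution in characteristic two.
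For complex product-quotient varieties, Favale, Gleissner and Pignatelli \cite{FGP} have a method to compute plurigenera.
We know of no earlier computation of the canonical model of $V$ for $r\geq 3$.

Our first result describes the canonical ring $R$ of the function field of $V$.
For a nonzero vector $a\in\ZZ_{\geq0}^r$ put $h_j=m_ja_j$ and $h=\min(h_j)$.
Call $a$ \emph{admissible} if $q$ divides $a_j$ whenever $h_j>h$.
Give $y_j$ the weight $a_j$ and $z_{jl}$ the weight $\lfloor\max(h_j,h_l)/q\rfloor$, write $\deg_a$ for the resulting degree on $B$, and set
$$
\lambda(a)=\sum_{j=1}^r\bigl(h_j-a_j-\lfloor h_j/q\rfloor\bigr)-h+\lfloor h/q\rfloor.
$$

\begin{theoremA}
The piece $R_t$ of the canonical ring consists of the forms $F\omega^t$ with $F\in B$ and
$\deg_a(F)\leq t(\lambda(a)-1)$ for all admissible $a$. An explicit finite set of vectors $a$ suffices.
\end{theoremA}

From this we obtain the Kodaira dimension in all cases (Theorems \ref{kodaira} and \ref{kodaira surfaces}).
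For $r\geq 3$ it equals that of $C_1\times\ldots\times C_r$, apart from seven sporadic cases and one infinite series.

The monomials in the $y_j,z_{jl}$ that satisfy these inequalities are the lattice points in the multiples of a rational polytope $P$.
If $V$ is of general type, the projective toric variety $\PP_P$ contains the affine space with coordinates $y_j,z_{jl}$, and hence contains $U$.

\begin{theoremB}
Suppose that $V$ is of general type, and that $m_1=\ldots=m_r$, or $q=2$, or $r=2$.
Then $R$ is finite over the subring spanned by the monomials, and the canonical model of $V$ is the normalization of the closure of $U$ in $\PP_P$.
For $r=2$ this closure is normal, so the canonical model is a divisor in a toric threefold.
\end{theoremB}

The polytope $P$ is modelled on the Fine interior, which Ishii \cite{Ishii} and Batyrev \cite{Batyrev} used
to construct minimal models for complex nondegenerate toric hypersurfaces. Our results for $r=2$ should be seen as a variant of their theory.
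For $r\geq 3$, however, the equations of $U$ are degenerate: the initial forms $z_{21}^q+y_1^{m_1}$ and $z_{31}^q+y_1^{m_1}$
define a nonreduced scheme. In fact Theorem B becomes \emph{false} without its second assumption.
For $q=3$ and degrees $(4,5,37)$ we exhibit a $6$-canonical form that is not integral over the monomials.
We do not find generators for $R$, nor prove finite generation, when $q,r\geq 3$ and the degrees differ.
In that range we have only Theorem A and the Kodaira dimension.

For the curves of \cite{IS1}, and more generally for degree $m\equiv -1$ modulo $q$, the picture is complete.
Put $n_r=((m+1)^r-1)/m$.

\begin{theoremC}
Suppose that all degrees equal $m\equiv -1$ modulo $q$, and that $V$ is of general type.
Then the canonical model $X$ is a Galois covering of degree $q^{r-1}$ of the toric variety attached to a cube with at most one corner cut off. Moreover:
\begin{enumerate}
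\item For $r\leq q+1$, it has exactly $n_r-r$ singular points, all of type $\frac1q(1,-1,\ldots,-1)$.
\item For $r=q+2$, it has $n_r-r$ singular points of this type and $r$ further singular points, each obtained by contracting a curve.
\item For $q+3\leq r\leq m(q-1)$, it has exactly $n_r$ singular points, all of this type.
\item For $r>m(q-1)$, we have $X=V$.
\end{enumerate}
If $3\leq r\leq m(q-1)$, the singularities of $X$ are terminal.
\end{theoremC}

For $r=2$ and $m=q-1$, we get $n_2-2=q-1$ singularities of type $A_{q-1}$ on a covering of degree $q$ of the plane.
This is the surface of Ito and Schr\"oer. The proof also yields its equation in $\PP^3$, which was left undetermined in \cite{IS1}.

\medskip
Here is the plan. Section \ref{Products} introduces normal forms for the invariant functions.
Theorem A is proved in Section \ref{Forms}; the argument uses valuations and needs no resolution of singularities.
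The Kodaira dimension is computed in Section \ref{Kodaira}.
Sections \ref{Models} and \ref{Singularities} contain the proofs of Theorems B and C, and Section \ref{Counterexample} the counterexample.

\section{Products of Artin--Schreier curves}
\label{Products}

We keep the notation of the introduction. The curve $C_j$ has a single point at infinity, and genus $g_j=(q-1)(m_j-1)/2$.
The group $G$ acts by translating $x_j$. Write $s_j=f_j(y_j)$. For each index $i$ we have a presentation
\begin{equation}
\label{presentation}
B=k[y_1,\ldots,y_r,\ z_{ji}\mid j\neq i]\,/\,(z_{ji}^q-z_{ji}-s_j+s_i\mid j\neq i).
\end{equation}
Indeed, the product of the affine curves is the $G$-torsor $x_i^q-x_i=s_i$ over the spectrum of the right hand side.
The morphism $U\ra\Aff^r$ given by the $y_j$ is an \'etale Galois covering with group $H=G^r/G$.
So $U$ is smooth, and $\omega$ generates its canonical sheaf. Let $K$ be the function field.

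A \emph{divisorial valuation} $v$ of $K$ is the order of vanishing along a prime divisor on some normal model of $K$.
The model is smooth at the generic point of the divisor, so every rational pluricanonical form has an order $\ord_v$.
The \emph{canonical ring} is $R=\bigoplus_{t\geq0}R_t$, where
$$
R_t=\{\eta\in K\omega^t\mid \ord_v(\eta)\geq 0\text{ for all divisorial }v\}.
$$
This equals $H^0(tK_Y)$ for every proper model $Y$ that is smooth or has canonical singularities.
The ring $R$ is integrally closed, being cut out of $K[\omega]$ by valuations.
The Kodaira dimension $\kappa$ is $-\infty$ if $R=k$, and otherwise one less than the transcendence degree of $R$.
We say that $V$ is of general type if $\kappa=r$.

Let $a$ be admissible. We set
$$
I=I(a)=\{j\mid h_j=h\}\quadand b_{jl}=b_{jl}(a)=\lfloor\max(h_j,h_l)/q\rfloor.
$$
For each $i\in I$ we have $b_{ji}=\lfloor h_j/q\rfloor$, and
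\begin{equation}
\label{lambda}
\lambda(a)=\sum_{j\neq i}\bigl((m_j-1)a_j-b_{ji}\bigr)-a_i.
\end{equation}
The \emph{weight} of a monomial $y^\alpha z^\beta$ is $\sum a_j\alpha_j+\sum_{j<l} b_{jl}\beta_{jl}$.
For $F\in B$, let $\deg_a(F)$ be the least weighted degree of a polynomial in the $y_j,z_{jl}$ representing $F$.
It is nonnegative unless $F=0$.
Examples of admissible vectors are the multiples $qe_j$ of the unit vectors, and
$$
a^0=(N/m_1,\ldots,N/m_r),\qquad N=q\lcm(m_1,\ldots,m_r).
$$

Call a monomial in $y_1,\ldots,y_r$ and the $z_{ji}$, $j\neq i$ \emph{$i$-reduced} if, for all $j\neq i$, the exponent of $y_j$ is less than $m_j$.
By (\ref{presentation}), the $i$-reduced monomials form a basis of $B$.

\begin{lemma}
\label{normal form}
For $i\in I(a)$, the number $\deg_a(F)$ is the largest weight occurring in the expansion of $F$ into $i$-reduced monomials.
\end{lemma}

\proof
One passes from any representative to this expansion by substituting $z_{jl}=z_{ji}-z_{li}$, and then repeatedly eliminating $y_j^{m_j}$ with the relations (\ref{presentation}).
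No step raises weights, because $b_{jl}=\max(b_{ji},b_{li})$ and $h_i,qb_{ji}\leq h_j$.
\qed

\medskip
We also need the degrees on the subring $B^H=k[y_1,\ldots,y_r]$. For each $i$, this ring has the basis
\begin{equation}
\label{basis}
y^\gamma s_i^{\beta_i}\prod_{j\neq i}(s_j-s_i)^{\beta_j},\qquad 0\leq\gamma_j<m_j,\quad \beta_j\geq 0\quad(1\leq j\leq r).
\end{equation}
Call an admissible vector \emph{toric} if $q\mid h$ or $|I|=1$. Equivalently, $qb_{ji}=h_j$ for $i\in I$ and all $j\neq i$.

\begin{lemma}
\label{invariant degrees}
Let $i\in I(a)$ and $F\in B^H$. Then $\deg_a(F)$ is the maximum of the numbers
$\sum a_j\gamma_j+h\beta_i+q\sum_{j\neq i}b_{ji}\beta_j$, taken over the basis elements (\ref{basis}) occurring in $F$.
If $a$ is toric, this is the weighted degree of $F$ as a polynomial in the $y_j$.
\end{lemma}

\proof
Substituting $s_j-s_i=z_{ji}^q-z_{ji}$, we write (\ref{basis}) as the $i$-reduced monomial $y^\gamma y_i^{m_i\beta_i}\prod z_{ji}^{q\beta_j}$
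plus a linear combination of its proper divisors. These leading monomials are pairwise distinct, and have the stated weights.
Among those of largest weight that belong to a term of $F$, one that is maximal for divisibility cannot cancel. Now apply Lemma \ref{normal form}.

The weighted degree in the $y_j$ is at least $\deg_a$, by definition. If $a$ is toric, the two agree on each element (\ref{basis}),
and the first assertion gives the opposite inequality.
\qed

\section{Pluricanonical forms}
\label{Forms}

We first realize the functions $\deg_a$ by valuations. The point is to view $K$ as an extension of the field generated by $y_i$ and the $z_{ji}$.
Over this field the ramification is tame.

\begin{proposition}
\label{valuations}
For each admissible $a$ there is a finite nonempty set $\shV_a$ of positive multiples of divisorial valuations of $K$, with the following properties:
\begin{enumerate}
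\item We have $v(y_j)=-a_j$ and $v(z_{jl})=-b_{jl}$ for all $v\in\shV_a$.
\item We have $\deg_a(F)=\max\{-v(F)\mid v\in\shV_a\}$ for all $F\in B$.
\item If $F\omega^t$ is regular at $v\in\shV_a$, then $-v(F)\leq t(\lambda(a)-1)$.
\end{enumerate}
\end{proposition}

\proof
Fix $i\in I$, and let $L=k(y_i,z_{ji}\mid j\neq i)$. On this rational function field, consider the monomial valuation $w$ with
$w(y_i)=-a_i$ and $w(z_{ji})=-b_{ji}$. The element $s_j=s_i+z_{ji}^q-z_{ji}$ lies in $L$, and admissibility gives
$$
w(s_j)=-\max(h,qb_{ji})=-m_ja_j.
$$
In particular $w$ is nontrivial. After a monomial change of variables we have $L=k(\pi,u_2,\ldots,u_r)$, and $w$ is a positive multiple of the $\pi$-adic valuation.
Let $n\ZZ$, $n\geq 1$ be the group generated by $w(\pi)$ and all $a_j$. Since $m_ja_j\in w(\pi)\ZZ$, the integer $e=w(\pi)/n$ is prime to $p$.
Put $L'=L(\pi^{1/e})$, and let $\O'\subset L'$ be the valuation ring extending that of $w$. Its value group is $n\ZZ$.

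For $j\neq i$, let $\tau_j$ be the power of $\pi^{1/e}$ with value $-a_j$. The polynomial
$$
\Phi_j(Y_j)=\tau_j^{-m_j}\bigl(f_j(\tau_jY_j)-s_j\bigr)
$$
is monic with coefficients in $\O'$. If $a_j>0$, its reduction is $Y_j^{m_j}$ minus a nonzero constant.
If $a_j=0$, its reduction is $f_j(Y_j)-\bar{s}_j$, where $\bar{s}_j$ is transcendental over $k$.
In both cases the reduction is separable with nonzero constant term.
Hence $\O''=\O'[Y_j\mid j\neq i]/(\Phi_j\mid j\neq i)$ is finite \'etale over $\O'$, and $Y_j$ and $\Phi_j'(Y_j)$ are units in it.
By (\ref{presentation}), its generic fiber is $K\otimes_LL'$, with $y_j=\tau_jY_j$.

The maximal ideals of $\O''$ give valuations $v'$ that extend $w$ and have value group $n\ZZ$. Let $\shV_a$ be the set of their restrictions $v$ to $K$.
They extend $w$ to a finite field extension, so they are multiples of divisorial valuations. Property (i) is now clear, and
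$v(f_j'(y_j))=-(m_j-1)a_j$ for $j\neq i$.
The monomials $Y^\gamma$ with $\gamma_j<m_j$ form a basis of $\O''$ over $\O'$, and the closed fiber is reduced.
So for coefficients $c_\gamma\in L'$, the minimum of the $v'(\sum c_\gamma Y^\gamma)$ is the least value of a coefficient.
Together with Lemma \ref{normal form}, this gives (ii).

Finally, the relations $dz_{ji}=f_i'dy_i-f_j'dy_j$ yield
$$
\omega=\pm y_i\prod_{j\neq i}\frac{z_{ji}}{f_j'(y_j)}\cdot\theta,\qquad
\theta=\frac{d\pi}{\pi}\wedge\frac{du_2}{u_2}\wedge\ldots\wedge\frac{du_r}{u_r}.
$$
The function in front of $\theta$ has value $\lambda(a)$, by (\ref{lambda}).
The form $\theta$ has a simple pole at $v'$, because $\pi^{1/e},u_2,\ldots,u_r$ are \'etale coordinates there and $p\nmid e$.
If $F\omega^t$ is regular at $v$, its pullback is regular at $v'$. This means $v(F)+t\lambda(a)-tn\geq 0$, which implies (iii).
\qed

\begin{theorem}
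\label{canonical ring}
The space $R_t$ consists of the forms $F\omega^t$ with $F\in B$ and
\begin{equation}
\label{inequality}
\deg_a(F)\leq t(\lambda(a)-1)
\end{equation}
for all admissible $a$.
\end{theorem}

\proof
The condition $F\in B$ expresses regularity on $U$, and (\ref{inequality}) is necessary by Proposition \ref{valuations}.
Conversely, suppose that $F\in B$ satisfies all inequalities, and let $v$ be a divisorial valuation with value group $\ZZ$.
Put $a_j=\max(0,-v(y_j))$. If $a=0$, then $v$ has a center on the smooth variety $U$, since $B$ is integral over $B^H$. So $F\omega^t$ is regular at $v$.

Suppose $a\neq0$. If $h_j>h_l$, the equation $z_{jl}^q-z_{jl}=s_j-s_l$ gives $qv(z_{jl})=-m_ja_j$, so $q\mid a_j$. Thus $a$ is admissible.
For arbitrary $j\neq l$, the same equation gives $qv(z_{jl})\geq-\max(h_j,h_l)$. As $v$ takes integral values, we get $v(z_{jl})\geq -b_{jl}$.
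It follows that $v(F)\geq-\deg_a(F)$.

Fix $i\in I$, and let $J=\{j\neq i\mid a_j>0\}$. Then
$$
\omega=\pm\prod_{j\in J}f_j'(y_j)^{-1}\cdot\bigwedge_{j\notin J}dy_j\wedge\bigwedge_{j\in J}dz_{ji}.
$$
Any nonzero $u_1,\ldots,u_r\in K$ satisfy $\ord_v(du_1\wedge\ldots\wedge du_r)\geq\sum v(u_j)-1$, as one sees by writing each $u_j$ as a unit times a power of a uniformizer.
The indices $j\neq i$ outside $J$ have $a_j=b_{ji}=0$. Therefore
$$
\ord_v(\omega)\geq\sum_{j\in J}\bigl((m_j-1)a_j-b_{ji}\bigr)-a_i-1=\lambda(a)-1.
$$
Now (\ref{inequality}) gives $\ord_v(F\omega^t)\geq 0$.
\qed

\medskip
Most of the inequalities are redundant, for the following reason.

\begin{lemma}
\label{redundant}
Let $a,a^1,\ldots,a^n$ be admissible vectors whose sets $I$ share an index $i$, and suppose $a=\sum c_\nu a^\nu$ with $c_\nu\geq 0$.
For $j\neq i$ put $\Delta_j=\sum c_\nu b_{ji}(a^\nu)-b_{ji}(a)$. If all $\Delta_j\geq 0$ and $\sum c_\nu+\sum\Delta_j\geq 1$,
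then the inequalities (\ref{inequality}) for the $a^\nu$ imply the one for $a$.
\end{lemma}

\proof
By Lemma \ref{normal form} and (\ref{lambda}),
$$
\deg_a(F)\leq\sum c_\nu\deg_{a^\nu}(F)\leq t\sum c_\nu(\lambda(a^\nu)-1)=t\Bigl(\lambda(a)-\sum\Delta_j-\sum c_\nu\Bigr),
$$
and the right hand side is at most $t(\lambda(a)-1)$.
\qed

\begin{corollary}
\label{sufficient}
In Theorem \ref{canonical ring} it suffices to use the following vectors $a$, where $\one=(1,\ldots,1)$:
\begin{enumerate}
\item In all cases, the $qe_j$ and the finitely many admissible $a$ with $0<h\leq N$ and $h_j<h+qm_j$ for all $j$.
\item If $q=2$, the toric vectors.
\item If all degrees equal $m$, the $qe_j$ and the $n\one$ with $1\leq n\leq q$.
\item If moreover $m\equiv-1$ modulo $q$, the $qe_j$ and $q\one$.
\item If $r=2$, the vectors $a(n)=(\lfloor n/m_1\rfloor,\lfloor n/m_2\rfloor)$, where $n\geq 1$ is divisible by at least two of $q,m_1,m_2$.
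\end{enumerate}
\end{corollary}

\proof
The first four assertions follow from Lemma \ref{redundant}.

(i) Any other admissible vector has the form $a'+qe_j$ or $a'+a^0$, with $a'$ admissible and a common index $i$.
Here all $\Delta_l=0$, and we conclude by induction on $\sum a_j$.

(ii) If $a$ is not toric, write $a=\frac12(2a)$. Then $2a$ is toric, and $\Delta_j=1/2$ for $j\in I\smallsetminus\{i\}$.

(iii) If some $l\notin I$ exists, write
$$
a=\frac{a_i}{q}\,(q\one)+\sum_{j\notin I}\frac{a_j-a_i}{q}\,(qe_j).
$$
Then $\Delta_j=h_j/q-\lfloor h_j/q\rfloor\geq 0$, and the coefficients add up to at least $a_l/q\geq 1$.
For $n>q$, write $n\one=(n-q)\one+q\one$.

(iv) For $n<q$, write $n\one=\frac nq(q\one)$. Then $\Delta_j=1-n/q$.

(v) The vector $a(n)$ is admissible, with $b_{12}=\lfloor n/q\rfloor$ and
\begin{equation}
\label{lambda surface}
\lambda(a(n))=n-\lfloor n/q\rfloor-\lfloor n/m_1\rfloor-\lfloor n/m_2\rfloor.
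\end{equation}
For any admissible $a$, the number $n=\max(h_1,h_2)$ is divisible by two of $q,m_1,m_2$.
We have $a\leq a(n)$ componentwise, with the same $b_{12}$. So $\deg_a\leq\deg_{a(n)}$, and $\lambda(a)=n-b_{12}-a_1-a_2\geq\lambda(a(n))$.
\qed

\section{The Kodaira dimension}
\label{Kodaira}

The size of the canonical ring is governed by the small values of $\lambda$. Put
$$
\epsilon_j=1-\frac1q-\frac1{m_j}=\frac{2g_j-1}{qm_j}\quadand \chi=(r-1)\Bigl(1-\frac1q\Bigr)-\sum_{j=1}^r\frac1{m_j}.
$$
Note that $\epsilon_j\geq 1/6$ unless $m_j=1$. With braces denoting fractional parts, (\ref{lambda}) becomes
\begin{equation}
\label{lambda positive}
\lambda(a)=\chi h+\sum_{j\neq i}\bigl(\epsilon_j(h_j-h)+\{h_j/q\}\bigr).
\end{equation}

\begin{proposition}
\label{degree zero}
If some $m_j=1$ or if $\chi\leq 0$, then $\kappa=-\infty$. Otherwise $\omega\in R_1$ and $R[\omega^{-1}]=B_0[\omega^{\pm1}]$, where
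$$
B_0=\{F\in B\mid \deg_a(F)\leq 0\text{ whenever }\lambda(a)=1\},
$$
and $\kappa$ is the transcendence degree of $B_0$.
\end{proposition}

\proof
In the first case one of the numbers $\lambda(qe_j)=2g_j-1$ and $\lambda(a^0)=\chi N$ is at most zero, so (\ref{inequality}) forces $F=0$ for $t\geq 1$.
In the second case the integers $\lambda(a)$ are positive, by (\ref{lambda positive}).
Only finitely many inequalities matter, and for a given $F$ those with $\lambda(a)\geq 2$ hold once $t$ is large.
\qed

\begin{theorem}
\label{kodaira}
Suppose $r\geq 3$ and $2\leq m_1\leq\ldots\leq m_r$. Then $\kappa$ is the number of indices $j$ with $g_j\geq 2$,
except for the following values of $(q;m_1,\ldots,m_r)$:
$$
\begin{array}{ll}
\kappa=-\infty: & (2;3,3,3),\ (3;2,2,2),\ (3;2,2,2,2);\\
\kappa=0: & (2;3,3,5),\ (3;2,2,4),\ (3;2,2,5),\ (5;2,2,2);\\
\kappa=2: & (q;2,2,2)\text{ with }q\geq 7.
\end{array}
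$$
\end{theorem}

\proof
If $h=0$, then $a=\sum d_jqe_j$ with integers $d_j\geq0$, and $\lambda(a)=\sum d_j(2g_j-1)$.
This equals one precisely for the vectors $qe_j$ with $g_j=1$.
Suppose no other vector has $\lambda(a)=1$. The ring $B_0$ is $H$-stable, and Lemma \ref{invariant degrees} gives
$B_0^H=k[y_j\mid g_j\geq 2]$. So $\kappa$ has the expected value.

If all $g_j=1$, the same argument gives $\kappa=0$ whenever $\chi>0$. Here either $q=2$, $m_j=3$ and $\chi=(r-3)/6$,
or $q=3$, $m_j=2$ and $\chi=(r-4)/6$. This yields the first row of exceptions.

From now on assume $g_r\geq2$, and put $n=m_r$. The inequality $\chi\leq 1/n$ is equivalent to
$\epsilon_1+\ldots+\epsilon_{r-1}\leq 2/n$. We list its solutions.
For $q=2$ we have $n\geq 5$, and the smallest values of $\epsilon_j$ are $1/6$ and $3/10$; this leaves $(2;3,3,5)$.
For $q=3$ we have $n\geq 4$, and the smallest values are $1/6$ and $5/12$; this leaves $(3;2,2,4)$, $(3;2,2,5)$ and $(3;2,2,2,4)$.
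For even $q\geq 4$ we have $n\geq3$ and $\epsilon_j\geq 5/12$, so there is no solution.
For odd $q\geq 5$ we have $\epsilon_j\geq 3/10$, so $n\leq 3$; this leaves $(q;2,2,2)$, $(5;2,2,3)$ and $(5;2,2,2,2)$.
All these solutions have $\chi>0$, so $\chi>0$ holds in any case.

Now let $\lambda(a)=1$ and $h>0$. If $h<n$, then $r\notin I$, so $h_r\geq qn$. The index $r$ then contributes at least
$\epsilon_r(q-1)n=(2g_r-1)(1-1/q)>1$ to (\ref{lambda positive}), which is impossible. Hence
$$
n\leq h\leq 1/\chi,
$$
and we are in one of the listed cases.
For $(3;2,2,2,4)$, $(5;2,2,3)$ and $(5;2,2,2,2)$ we have $\chi=1/4,\ 4/15,\ 2/5$, which forces $h=4,\ 3,\ 2$.
Then $\chi h\geq 4/5$ and $q\nmid h$, so each $j\neq i$ contributes at least $1/6$, and $\lambda(a)>1$. These three cases are therefore not exceptional.

For the four cases in the second row, take $a=(2,2,1)$, $(3,3,1)$, $(3,3,1)$ and $(5,5,5)$, respectively.
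Then $\lambda(a)=1$ and all weights are positive, so $B_0=k$.

For $(q;2,2,2)$ with $q\geq 7$ we have $\chi\geq 3/14$, so $h\in\{2,4\}$. An index outside $I$ would have $h_j\geq14$ and contribute more than one.
Since $\lambda(\one)=1$ and $\lambda(2\cdot\one)=2$, we get $B_0=k[z_{21},z_{31}]$.
\qed

\begin{theorem}
\label{kodaira surfaces}
Suppose $r=2$, and arrange $q,m_1,m_2$ as $d_1\leq d_2\leq d_3$, so that $\chi=1-\sum 1/d_j$.
Then $\kappa=-\infty$ for $\chi\leq 0$, and $\kappa=0$ for $0<\chi\leq 1/d_3$.
For $\chi>1/d_3$, we have $\kappa=1$ if $(d_1,d_2)$ is $(2,3)$, $(2,4)$ or $(3,3)$, and $\kappa=2$ otherwise.
\end{theorem}

\proof
We may assume $\chi>0$. By Corollary \ref{sufficient}, we have to find the $n$ for which the number (\ref{lambda surface}) equals one. This number is at least $\chi n$.

If such an $n$ exists with $n\geq d_3$, then $\chi\leq 1/d_3$ and all weights are positive, so $B_0=k$.
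Conversely, the triples with $0<\chi\leq 1/d_3$ are the following, and each has such an $n$:
$$
\begin{array}{llll}
n=12: & (2,3,d_3),\ 7\leq d_3\leq 12; \qquad& n=8: & (2,4,d_3),\ 5\leq d_3\leq 8;\\
n=6: & (3,3,d_3),\ 4\leq d_3\leq 6; & n=6: & (2,5,6),\ (2,6,6);\\
n=5: & (2,5,5); & n=4: & (3,4,4),\ (4,4,4).
\end{array}
$$

If such an $n$ exists with $n<d_3$, it is a common multiple of $d_1,d_2$ with $1/d_1+1/d_2+1/n=1$.
So $(d_1,d_2,n)$ is $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. Conversely, in these three cases $\chi>0$ ensures $n<d_3$, and (\ref{lambda surface}) equals one.
Exactly one of $y_1,y_2,z_{21}$ then has weight zero, and it generates $B_0$ if $\chi>1/d_3$.
\qed

\medskip
The two proofs show that $V$ is of general type precisely when $\lambda(a)\geq2$ for all admissible $a$. In this case $B_0=B$.

\section{Canonical models}
\label{Models}

In this section $V$ is of general type. A \emph{canonical model} is a normal projective model with canonical singularities and ample canonical class.
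The following argument goes back to Reid \cite{Reid1}. We give it in a form that avoids resolutions.

\begin{lemma}
\label{reid}
If $R$ is finitely generated, then $X=\Proj(R)$ is the canonical model of $V$.
\end{lemma}

\proof
The variety $X$ is normal, and contains $U$ as the open set $D_+(\omega)$, by Proposition \ref{degree zero}.
Choose $n$ so that $R_n$ generates $\bigoplus R_{ln}$, and let $\shL\subset K\omega^n$ be the ample invertible sheaf on $X$ generated by $R_n$.
For a divisorial valuation $v$, let $\delta_v\geq0$ be the least order of an element of $R_n$. It is the order of a local generator of $\shL$ at the center of $v$.
It suffices to show $\delta_E=0$ for every prime divisor $E\subset X$. Then $\shL=\O_X(nK_X)$, and the numbers $\delta_v/n$ are the discrepancies.

Suppose $\delta_E>0$. Then $E$ is disjoint from $U$. By Proposition \ref{valuations} and Corollary \ref{sufficient},
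there is a finite set $\shV$ of divisorial valuations such that every form regular on $U$ and at $\shV$ lies in $R$.
Let $\shF\subset\O_X(E)$ be the subsheaf of functions that are regular at each $v\in\shV$ other than $\ord_E$, on open sets meeting the center of $v$.
It is coherent, and agrees with $\O_X(E)$ at the generic point of $E$.
For $l\gg0$ the sheaf $\shF\otimes\shL^{\otimes l}$ is globally generated, so it has a section of order $l\delta_E-1\geq 0$ along $E$.
This form is regular on $U$ and at $\shV$, hence lies in $R_{ln}$. But all elements of $R_{ln}$ have order at least $l\delta_E$, a contradiction.
\qed

\medskip
Let $P\subset\RR^r\times\RR^{r(r-1)/2}$ be the set of all $(\alpha,\beta)$ with nonnegative entries satisfying
$$
\sum_j a_j\alpha_j+\sum_{j<l}b_{jl}\beta_{jl}\leq\lambda(a)-1
$$
for the vectors $a$ in Corollary \ref{sufficient} (i). This is a rational polytope.
By Proposition \ref{valuations}, the degree of a monomial equals its weight. So $y^\alpha z^\beta\omega^t$ lies in $R$ if and only if $(\alpha,\beta)\in tP$.
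In particular, the other lists in Corollary \ref{sufficient} define the same polytope whenever they apply.

These monomial forms span a subring $R^\mon\subset R$, which is finitely generated by Gordan's Lemma.
Since $\lambda\geq2$, the polytope agrees with the positive orthant near the origin.
Hence $R^\mon[\omega^{-1}]=B[\omega^{\pm1}]$, and $\Proj(R^\mon)$ is the closure $\bar U$ of $U$ in the toric variety $\PP_P$.

To compare $R$ with $R^\mon$ we need the following fact. It amounts to the known description of generators for the Cox ring of
$\PP^{r-1}$ blown up in $r+1$ general points, compare \cite{CT}. We include a proof that works in all characteristics.

\begin{lemma}
\label{products}
Let $J\subset k[s_1,\ldots,s_r]$ be the ideal generated by the differences $s_j-s_l$.
Let $\Phi\in J^\mu$ be homogeneous of degree $d$, and of degree at most $d_j$ in each $s_j$.
Then $\Phi$ is a linear combination of products of $d$ factors of the form $s_j$ or $s_j-s_l$,
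in each of which at least $\mu$ factors are differences and at most $d_j$ factors involve $s_j$.
\end{lemma}

\proof
We use induction on $r+d$. The cases $r=1$ and $d=0$ are trivial.
Set $s_r=s_{r-1}$, and write the resulting polynomial as a combination of products, with the bound $d_{r-1}+d_r$ for the last variable.
In each product, replace $s_{r-1}$ by $s_r$ in suitably many factors, so that the bounds $d_{r-1}$ and $d_r$ both hold.
Subtracting the resulting combination from $\Phi$, we may assume $\Phi=(s_{r-1}-s_r)\Psi$.
Now the induction hypothesis applies to $\Psi$, with $d,d_{r-1},d_r$ lowered by one and $\mu$ replaced by $\max(\mu-1,0)$.
\qed

\begin{theorem}
\label{toric closure}
Suppose $m_1=\ldots=m_r$ or $q=2$. Then $R$ is the normalization of $R^\mon$, and the canonical model of $V$ is the normalization of $\bar U\subset\PP_P$.
\end{theorem}

\proof
The group $H$ acts on $R$ and fixes $\omega$. The ring $R$ is integrally closed, integral over $R^H$, and has the same field of fractions as $R^\mon$.
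In view of Lemma \ref{reid}, it suffices to show $R^H\subset R^\mon$. So let $F\omega^t\in R_t$ with $F\in k[y_1,\ldots,y_r]$.

If $q=2$, only toric vectors matter, by Corollary \ref{sufficient}. According to Lemma \ref{invariant degrees}, each monomial of $F$ satisfies the corresponding inequalities, and we are done.

Suppose all degrees equal $m$. Decompose $F$ into terms $y^\gamma\Phi(s_1,\ldots,s_r)$, one for each pair $(\gamma,d)$,
where $\gamma_j<m$ and $\Phi$ is homogeneous of degree $d$.
For a nonzero term, let $d_j$ be the degree of $\Phi$ in $s_j$, and let $\mu$ be maximal with $\Phi\in J^\mu$.
Lemma \ref{invariant degrees} gives
$$
\deg_{qe_j}(F)\geq q\gamma_j+qmd_j\quadand
\deg_{n\one}(F)\geq n\sum\gamma_j+mn(d-\mu)+q\lfloor mn/q\rfloor\mu.
$$
Write $\Phi$ as in Lemma \ref{products}, substitute $s_j=f_j(y_j)$ and $s_j-s_l=z_{jl}^q-z_{jl}$ for the factors, and expand.
The resulting monomials of $y^\gamma\Phi$ have weights bounded by the right hand sides above, because $q\lfloor mn/q\rfloor\leq mn$.
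So they satisfy (\ref{inequality}) for all $qe_j$ and $n\one$, and by Corollary \ref{sufficient} they give elements of $R_t$.
\qed

\medskip
For surfaces, no assumption on the degrees and no normalization is needed.

\begin{theorem}
\label{surfaces}
Suppose $r=2$, and put $m_0=q$ and $y_0=z_{21}$. Then $R=R^\mon$. The canonical model is the closure of the surface
$y_0^q-y_0=f_2(y_2)-f_1(y_1)$ in the toric threefold $\PP_P$, where $P\subset\RR_{\geq0}^3$ is given by
$$
\sum_{j=0}^2\lfloor n/m_j\rfloor(\alpha_j+1)\leq n-1
$$
for all $n\geq1$ divisible by at least two of $m_0,m_1,m_2$.
\end{theorem}

\proof
The description of $P$ follows from Corollary \ref{sufficient} and (\ref{lambda surface}). It remains to prove $R=R^\mon$.
For each $i\in\{0,1,2\}$, an element of $B$ has a unique representative of degree less than $m_i$ in $y_i$, which we call its $i$-th remainder.
If $m_i\mid n$, then $y_i^{m_i}$ is a term of largest $a(n)$-weight in the equation of $U$, so the $i$-th remainder computes $\deg_{a(n)}$.

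Let $F\omega^t\in R_t$ be nonzero. We use induction on $\deg_{a(N)}(F)$. With $S_j=y_j^{m_j}$, the graded ring associated to this degree is
$$
\bar B=k[y_0,y_1,y_2]/(S_0+S_1-S_2).
$$
Let $\bar F\in\bar B$ be the leading form of $F$. Its $i$-th remainder is the leading form of the $i$-th remainder of $F$.
So the monomials in this remainder satisfy (\ref{inequality}) for all $a(n)$ with $m_i\mid n$.

Write $\bar F=\sum y^\gamma\Phi_\gamma$, where $\gamma_j<m_j$ and $\Phi_\gamma\in k[S_0,S_1,S_2]/(S_0+S_1-S_2)$ is a binary form.
For a nonzero $\Phi_\gamma$, let $d$ be its degree and $S_l^{\mu_l}$ the highest power of $S_l$ dividing it.
The three linear forms $S_l$ are pairwise coprime. Hence $\Phi_\gamma$ is a linear combination of monomials $S^\nu$ of degree $d$ with $\nu_l\geq\mu_l$ for all $l$.

Let $n$ be divisible by $m_i$ and $m_j$, and let $l$ be the third index. Then $S_i$ and $S_j$ have $a(n)$-weight $n$, and $S_l$ has weight at most $n$.
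So the weight of $y^\gamma S^\nu$ is at most that of $y^\gamma S_j^{d-\mu_l}S_l^{\mu_l}$, and the latter monomial occurs in the $i$-th remainder of $\bar F$.
Thus every $y^\gamma S^\nu\omega^t$ lies in $R^\mon$. Subtracting a linear combination of them from $F\omega^t$ lowers $\deg_{a(N)}$.
\qed

\section{Singularities of the canonical model}
\label{Singularities}

We now assume that all degrees equal $m=q\rho-1$ for some integer $\rho\geq 1$, and that $V$ is of general type. Let $X$ be the canonical model. Put
$$
d=2g_j-2=mq-m-q-1\quadand c=m(q-1)-r+1.
$$
Then $\lambda(qe_j)-1=d$ and $\lambda(q\one)-1=rd-c$. Consider the polytope
$$
Q=\Bigl\{\alpha\in\RR^r\ \Big|\ 0\leq q\alpha_j\leq d,\quad q\sum\alpha_j\leq rd-c\Bigr\}.
$$
In the coordinates $\eta_j=d-q\alpha_j$, it is the part of the cube $[0,d]^r$ where $\sum\eta_j\geq c$. We have
\begin{equation}
\label{cut}
c-d=q+2-r<d.
\end{equation}
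For $r\geq 3$ the inequality holds because $d$ is a positive multiple of $q$. For $r=2$ it says $\lambda(q\one)\geq 2$.

\begin{proposition}
\label{covering}
The canonical model $X$ is the normalization of the toric variety $\PP_Q$ in $K$, and $X/H=\PP_Q$. With $x_+=\max(x,0)$, its canonical volume is
$$
K_X^r=\bigl(r!\,d^r-c_+^r+r(c-d)_+^r\bigr)/q.
$$
\end{proposition}

\proof
The vectors in Corollary \ref{sufficient} (iv) are toric. So by Lemma \ref{invariant degrees}, the ring $R^H$ is spanned by the $y^\alpha\omega^t$ with $\alpha\in tQ$.
This gives the first assertion, and $K_X^r=q^{r-1}r!\vol(Q)$.
The volume of $Q$ follows by inclusion and exclusion, using $c<2d$.
\qed

\medskip
Recall that the singularity of type $\frac1q(1,-1,\ldots,-1)$ is given, \'etale locally, by the subring of $k[\tau,\xi_1,\ldots,\xi_{r-1}]$
spanned by the monomials whose degree in $\tau$ is congruent modulo $q$ to their total degree in the $\xi_j$.
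For $r=2$ it is the rational double point $A_{q-1}$. As before, let $n_r=((m+1)^r-1)/m$.

\begin{theorem}
\label{singular locus}
The singular locus of $X$ is as follows.
\begin{enumerate}
\item For $r\leq q+1$, it consists of $n_r-r$ points of type $\frac1q(1,-1,\ldots,-1)$.
\item For $r=q+2$, it consists of $n_r-r$ points of this type, and the images of $r$ curves under a small contraction.
\item For $q+3\leq r\leq m(q-1)$, it consists of $n_r$ points of this type.
\item For $r>m(q-1)$, we have $X=V$.
\end{enumerate}
If $3\leq r\leq m(q-1)$, then $X$ is terminal.
\end{theorem}

\proof
By (\ref{cut}), the four cases mean $d<c<2d$, $c=d$, $0<c<d$ and $c\leq0$.
In the last case $Q$ is a cube, and $V$ is the normalization of $(\PP^1)^r$ in $K$.

Suppose $c>0$, and let $D\subset\PP_Q$ be the divisor corresponding to the facet $\sum\eta_j=c$.
Its complement is an open subset of $(\PP^1)^r$ that does not contain $(\infty,\ldots,\infty)$. Over this complement $X$ is open in the smooth locus of $V$.

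Assume first $c\neq d$. The divisor $D$ is covered by the affine charts attached to the vertices of its facet.
For $c<d$ the vertices are $\eta=ce_l$, and the charts are affine spaces with coordinates
$$
1/y_l\quadand y_l/y_j\quad(j\neq l).
$$
Here $\PP_Q$ is the blowing-up of the point $(\infty,\ldots,\infty)$.
For $c>d$ the vertices are $\eta=de_i+(c-d)e_l$ with $i\neq l$, and the charts are affine spaces with coordinates
$$
1/y_l,\quad y_i/y_l\quadand y_l/y_j\quad(j\neq i,l).
$$

Fix a closed point $x\in D$ in one of these charts, and put $w=1/y_l$. For each $j\neq l$ we define $t_j$ and $u_j$ as follows.
If $y_j/y_l$ is regular at $x$, let $t_j=y_j/y_l$ and $u_j=w^\rho z_{jl}$.
Otherwise let $t_j=y_l/y_j$, which vanishes at $x$, and $u_j=(wt_j)^\rho z_{jl}$.
The functions $w,t_j$ are coordinates near $x$. The relations (\ref{presentation}) take the form
\begin{equation}
\label{local equations}
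u_j^q=w\psi_j,\qquad j\neq l,
\end{equation}
where $\psi_j\in k[w,t_j,u_j]$ is given in the two cases by
$$
w^{m-\rho}u_j+w^m(s_j-s_l)\quadand t_j\bigl((wt_j)^{m-\rho}u_j+(wt_j)^m(s_j-s_l)\bigr).
$$
For $w=u_j=0$ these polynomials become $t_j^m-1$ and $t_j(1-t_j^m)$.

The equations (\ref{local equations}) define a scheme $Z$ that is finite and flat over a neighborhood of $x$, with generic fiber $\Spec(K)$.
So $X$ is locally the normalization of $Z$. There is a single point $x'\in Z$ over $x$, given by $w=u_j=0$.
At this point $\partial\psi_j/\partial t_j\neq 0$, unless $y_j/y_l$ vanishes at $x$.
The latter happens for at most one index, which we call exceptional; for it we have $\psi_j(x')=-1$.

Suppose all $\psi_j(x')=0$. Then no index is exceptional, and $(w,u,t)\mapsto(w,u,\psi)$ is \'etale at $x'$.
Thus $Z$ is \'etale at $x'$ over the variety defined by (\ref{local equations}) with the $\psi_j$ viewed as indeterminates.
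The substitution
$$
w=\tau^q,\qquad u_j=\tau\xi_j,\qquad \psi_j=\xi_j^q
$$
identifies the normalization of this variety with the singularity $\frac1q(1,-1,\ldots,-1)$.
Normalization commutes with \'etale base change. So $X$ has exactly one point over $x$, and it has this type.

Suppose some $\psi_i(x')\neq0$; if there is an exceptional index, we take it as $i$.
The surface $u_i^q=w\psi_i$ in the variables $w,t_i,u_i$ is smooth at the image of $x'$. Let $S$ be a smooth neighborhood on which $\psi_i$ is invertible.
As before, $Z$ is \'etale at $x'$ over the subvariety of $S\times\Aff^{2r-4}$ given by $u_j^q=w\psi_j$, with indeterminates $u_j,\psi_j$ for $j\neq i,l$.
The substitution $u_j=u_i\xi_j$, $\psi_j=\psi_i\xi_j^q$ shows that its normalization is $S\times\Aff^{r-2}$. Hence $X$ is smooth over $x$.

The singular points therefore correspond to those points $(1/y_1:\ldots:1/y_r)\in\PP^{r-1}$ in our charts
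whose coordinates can be chosen to be zero or $m$-th roots of unity. There are $n_r$ such points in $\PP^{r-1}$.
For $c<d$ all of them occur. For $c>d$ exactly those with at least two nonzero coordinates occur. This proves (i) and (iii).

For $c=d$, let $X'$ be the normalization in $K$ of the blowing-up of $(\PP^1)^r$. We have just seen that it has $n_r$ singular points.
The variety $\PP_Q$ arises from the blowing-up by contracting the strict transforms of the $r$ axes through $(\infty,\ldots,\infty)$.
Their preimages in $X'$ are disjoint irreducible curves, namely the strict transforms of the images of the $C_j$.
Each contains one singular point, lying over a coordinate point of $\PP^{r-1}$.
The morphism $X'\ra X$ contracts precisely these curves. It is small because $r\geq4$, so their images are singular. This proves (ii).

Finally, for $r\geq3$ and $0<n<q$ we have $n/q+(r-1)(1-n/q)>1$.
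So our toric singularities are terminal, by the criterion in \cite{Reid2}, \S4, which for toric varieties holds in every characteristic.
In case (ii) the small morphism $X'\ra X$ is crepant, so $X$ is terminal as well.
\qed

\begin{remark}
Let $r=2$, $m=q-1$ and $q\geq5$. Then $Q$ is the standard triangle of size $q-4$, so $\PP_Q=\PP^2$ and $K_X^2=q(q-4)^2$.
The schemes $Z$ in the proof are already normal, and they are open pieces of the surface
$$
Y_0^q-Y_0W^{q-1}=W^q\bigl(f_2(Y_2/W)-f_1(Y_1/W)\bigr)
$$
in $\PP^3$. This is therefore the canonical model. Its $q-1$ singularities of type $A_{q-1}$ are the points with $Y_1^{q-1}=Y_2^{q-1}$ on the line $Y_0=W=0$,
in agreement with the main theorem of \cite{IS1}.
\end{remark}

\section{A counterexample for unequal degrees}
\label{Counterexample}

The smallest case not covered by Section \ref{Models} is $q=r=3$. Already here the monomials do not suffice.

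\begin{theorem}
\label{not monomial}
Let $q=3$, and $s_1=y_1^4$, $s_2=y_2^5$, $s_3=y_3^{37}$. Then $V$ is of general type, and for
$$
F=y_3^{42}\bigl(s_1^2s_2^2+s_1^2s_3^2+s_2^2s_3^2+s_1s_2s_3(s_1+s_2+s_3)\bigr)
$$
the form $F\omega^6$ lies in $R$ and is not integral over $R^\mon$.
\end{theorem}

\proof
The threefold is of general type by Theorem \ref{kodaira}. Put $T_j=1/s_j$ and write $F=F_0^6F_1$, where
$$
F_0=y_1y_2y_3^{15},\qquad F_1=(y_1y_2^2y_3^{13})^2\,\Gamma,\qquad \Gamma=\sum_{i\leq j}T_iT_j.
$$
Let $a$ be admissible and $v\in\shV_a$. Since $1/4+2/5+13/37>1$, the integer
$$
\nu=a_1+2a_2+13a_3-h
$$
is positive. Let $\bar h\in\{0,1,2\}$ be the residue of $h$ modulo $3$. Formula (\ref{lambda}) reads
$3\lambda(a)=5a_1+7a_2+71a_3-2h+(|I|-1)\bar h$. So the integer $\delta=\lambda(a)+v(F_0)$ satisfies
$$
3\delta=2\nu+(|I|-1)\bar h>0.
$$
The inequality $-v(F)\leq 6(\lambda(a)-1)$ is equivalent to $-v(F_1)\leq 6(\delta-1)$.
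We have $v(\Gamma)\geq 2h$, hence $-v(F_1)\leq2\nu\leq3\delta$. This settles the case $\delta\geq2$.

If $\delta=1$, then $\nu=1$ and $\bar h=1$, and $I=\{i,j\}$ has two elements. The third index $l$ has $3\mid h_l$, so $v(T_l)\geq h+2$.
From $s_i-s_j=z_{ij}^3-z_{ij}$ we get $v(s_i-s_j)\geq-(h-1)$, so $v(T_i-T_j)\geq h+1$. In characteristic three,
$$
\Gamma=(T_i-T_j)^2+T_l(T_1+T_2+T_3).
$$
Hence $v(\Gamma)\geq2h+2$, and $-v(F_1)\leq2\nu-2=0$. By Theorem \ref{canonical ring}, the form $F\omega^6$ lies in $R$.

Now consider the following three admissible vectors:
$$
\begin{array}{cccc}
a & (h_1,h_2,h_3) & (b_{12},b_{13},b_{23}) & \lambda(a)-1\\
\hline
(93,74,10) & (372,370,370) & (124,124,123) & 317\\
(37,30,4) & (148,150,148) & (50,49,50) & 127\\
(55,44,6) & (220,220,222) & (73,74,74) & 189
\end{array}
$$
Adding their inequalities and multiplying by three, we see that every point of $P$ satisfies
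$$
555\alpha_1+444\alpha_2+60\alpha_3+741(\beta_{12}+\beta_{13}+\beta_{23})\leq1899.
$$
The vector $a^0=(555,444,60)$ has $b_{jl}=740$. So $\deg_{a^0}(F')\leq1899\,t$ for all $F'\omega^t\in R^\mon$.
Since $\deg_{a^0}$ is defined by valuations, the same bound holds for all homogeneous elements integral over $R^\mon$.
But $a^0$ is toric, and Lemma \ref{invariant degrees} gives $\deg_{a^0}(F)=42\cdot60+4\cdot2220=1900\cdot6$.
\qed

\begin{thebibliography}{99}

\bibitem{Batyrev}
V.~Batyrev: Canonical models of toric hypersurfaces.
Algebr.\ Geom.\ 10 (2023), 394--431. arXiv:2008.05814.

\bibitem{CT}
A.-M.~Castravet, J.~Tevelev: Hilbert's 14th problem and Cox rings.
Compos.\ Math.\ 142 (2006), 1479--1498.

\bibitem{FGP}
F.~Favale, C.~Gleissner, R.~Pignatelli: The pluricanonical systems of a product-quotient variety.
arXiv:1810.01122.

\bibitem{Ishii}
S.~Ishii: The minimal model theorem for divisors of toric varieties.
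Tohoku Math.\ J.\ 51 (1999), 213--226.

\bibitem{IS1}
H.~Ito, S.~Schr\"oer: Wildly ramified actions and surfaces of general type arising from Artin--Schreier curves.
In: Geometry and arithmetic, pp.\ 213--241. Eur.\ Math.\ Soc., Z\"urich, 2012. arXiv:1103.0088.

\bibitem{IS2}
H.~Ito, S.~Schr\"oer: Wild quotient surface singularities whose dual graphs are not star-shaped.
Asian J.\ Math.\ 19 (2015), 951--986. arXiv:1209.3605.

\bibitem{Lorenzini}
D.~Lorenzini: Wild quotients of products of curves.
Eur.\ J.\ Math.\ 4 (2018), 525--554.

\bibitem{Mitsui}
K.~Mitsui: Quotient singularities of products of two curves.
Ann.\ Inst.\ Fourier 71 (2021), 1493--1534.

\bibitem{Reid1}
M.~Reid: Canonical 3-folds.
In: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, pp.\ 273--310. Sijthoff \& Noordhoff, 1980.

\bibitem{Reid2}
M.~Reid: Young person's guide to canonical singularities.
In: Algebraic geometry, Bowdoin 1985, pp.\ 345--414. Proc.\ Sympos.\ Pure Math.\ 46, Part 1. Amer.\ Math.\ Soc., 1987.

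\bibitem{Totaro}
B.~Totaro: The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay.
J.\ Algebraic Geom.\ 28 (2019), 751--771.

\end{thebibliography}

\end{document}
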